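\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{ass}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tf}{\underline{\mathbf{f}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\loc}{loc}
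\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Level raising and diagonal cycles]{Level raising on triple products of Shimura curves: a short proof, and a counterexample to the second reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We re-examine the three main theorems of H.~Wang's article arXiv:2004.14916 on Gross--Kudla--Schoen diagonal cycles. We give a short proof of its unramified level raising theorem, under fewer hypotheses and without multiplicity one. We show that its central result, the second reciprocity law, is false as stated: for a Shimura curve of discriminant $141$, the diagonal class vanishes modulo $5$ and the Gross--Kudla period does not. Finally, its rank one theorem for the symmetric cube motive holds for a trivial reason: the class assumed to be non-zero is always zero.
\end{abstract}

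\maketitle
\tableofcontents

\section{Introduction}

The Euler system of Bertolini--Darmon \cite{BD} rests on two reciprocity laws, which compare Heegner points with toric periods across a level raising congruence. Howard \cite{How} isolated this structure as the notion of a bipartite Euler system, and Liu and Liu--Tian \cite{Liu,LT} found similar laws for twisted triple products. For three elliptic modular forms, the natural objects to compare are the diagonal cycle of \cite{GK,GS} and the trilinear period of \cite{GK}. Wang states a first reciprocity law between them in \cite{W1} and a second in \cite{W2}. The second law is the central result of \cite{W2}. It is preceded there by an arithmetic level raising theorem and followed by an application to the symmetric cube.

We set out to simplify its proof, and we must report that this cannot be done: \emph{the second reciprocity law is false as stated}. We give a counterexample that can be checked by hand. We do not offer a corrected law. The other two theorems in the introduction of \cite{W2} are true, and we give short proofs of both at full strength, although the one on the symmetric cube turns out to be vacuous. No result of \cite{W1,W2} is used in our proofs.

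The counterexample comes from a sign. The period is symmetric in its three arguments, whereas the Abel--Jacobi class of the diagonal has coefficients in $\bigwedge^3\rH^1$. This last fact is classical; see \cite{GS,Zh} for the cycle and its relation to the Ceresa cycle. Other vanishing theorems for diagonal cycles on Shimura curves are due to Qiu--Zhang \cite{QZ}.

In the level raising theorem, the surjectivity half is a known argument from Ihara's lemma. It goes back to Ribet \cite{Ri1} and appears in \cite{BD}, in \cite[Proposition 4.8]{LT} and in \cite[\S3.3]{W2}, where the strategy is credited to L.~Xiao. Our simplification concerns injectivity. In \cite{W2} this is obtained by counting, from a multiplicity one theorem proved by the Taylor--Wiles method. We read it off from the Picard--Lefschetz formula and a lemma of Boston--Lenstra--Ribet \cite{BLR}. Playing monodromy against an unramified representation in this way is the idea behind Mazur's principle \cite{Ri2}.

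\subsection{Main results}
We keep the setting of \cite{W2}. Let $\ell\geq5$ be a prime. Let $N=N^+N^-$, where the factors are coprime and $N^-$ is a product of an even number of distinct primes. Let $\tf=(f_1,f_2,f_3)$ be a triple of newforms in $S_2(\Gamma_0(N))$. For each $i$ choose a place $\lambda_i\mid\ell$ of the Hecke field of $f_i$. Write $E_i$ for the completion, $\cO_i$ for its ring of integers, and $\bar\rho_i$ for the residual Galois representation.

\begin{ass}[{\cite[Assumption 1]{W2}}]\label{ass}
Let $\Sigma^+$ be the set of primes dividing $N^+$, and $\Sigma^-_{\mathrm{ram}}$ the set of primes $r\mid N^-$ with $\ell\mid r^2-1$. For each $i$:
\begin{enumerate}
\item the restriction of $\bar\rho_i$ to $G_{\QQ(\zeta_\ell)}$ is absolutely irreducible;
\item $\bar\rho_i$ is minimal at $\Sigma^+\cup\Sigma^-_{\mathrm{ram}}$ and ramified at $\Sigma^-_{\mathrm{ram}}$;
\item $\bar\rho_i(G_\QQ)\supset\GL_2(\FF_\ell)$.
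\end{enumerate}
\end{ass}

Fix an auxiliary prime $d\geq5$ not dividing $N\ell$, and an integer $n\geq1$. A prime $p\nmid Nd\ell$ is \emph{$n$-admissible} for $\tf$ if $\ell\nmid p^2-1$ and there are signs $\epsilon_i$ with
\[
a_p(f_i)\equiv\epsilon_i(p+1)\pmod{\lambda_i^n},\qquad \epsilon_1\epsilon_2\epsilon_3=1 .
\]
Let $X$ be the Shimura curve of discriminant $N^-$ and Eichler level $N^+$. Let $Z$ be the Shimura set of Eichler level $N^+$ for the definite quaternion algebra $\overline B$ of discriminant $pN^-$. Adding level $\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$ modulo $d$ gives $X_d$ and $Z_d$. We write $\Gamma(Z_d,R)$ for the module of $R$-valued functions on $Z_d$.

The Hecke algebra $\TT$ is generated by the operators $T_v$ and the central operators $\langle v\rangle^{\pm1}$ for primes $v\nmid Nd$. Put
\[
\fp_{i,n}=\bigl(\lambda_i^n,\ T_v-a_v(f_i),\ \langle v\rangle-1\bigr)\subset\TT\otimes\cO_i,\qquad \fm_i=\fp_{i,1}.
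\]
A superscript $[p]$ means that the operators at $p$ are left out. Define
\[
M_n(\tf,d)(-1)=\rH^3\bigl(X_d^3,(\cO_1\otimes\cO_2\otimes\cO_3)(2)\bigr)/(\fp_{1,n},\fp_{2,n},\fp_{3,n}),
\qquad
\Gamma_{i,n}=\Gamma(Z_d,\cO_i)/\fp^{[p]}_{i,n}.
\]
Our first result is \cite[Theorem 2]{W2}, with fewer hypotheses.

\begin{thm}\label{A}
Suppose that Assumption \ref{ass}(3) holds and that $p$ is $n$-admissible for $\tf$. Then there is an isomorphism of $\bigotimes_i\cO_i/\lambda_i^n$-modules
\begin{equation}\label{Phi}
\Phi:\rH^1\bigl(\FF_p,M_n(\tf,d)(-1)\bigr)\xrightarrow{\ \sim\ }\bigoplus_{j=1}^3\Gamma_{1,n}\otimes\Gamma_{2,n}\otimes\Gamma_{3,n}.
\end{equation}
\end{thm}

The diagonal $\Delta_d\subset X_d^3$ defines a class $\Theta_n(\tf,d)\in\rH^1(\QQ,M_n(\tf,d)(-1))$, recalled in \S\ref{classes}. It is unramified at $p$, and $\Phi$ divides its localization into three components $\loc_p^{(j)}\Theta_n(\tf,d)$. As in \cite{W2}, call $d$ \emph{clean} if the two degeneracy maps at $d$ induce isomorphisms
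\[
\rH^1(X_d,\cO_i)/\fm_i\cong\bigl(\rH^1(X,\cO_i)/\fm_i\bigr)^{\oplus2},\qquad
\Gamma(Z_d,\cO_i)/\fm_i^{[p]}\cong\bigl(\Gamma(Z,\cO_i)/\fm_i^{[p]}\bigr)^{\oplus2}
\]
for each $i$. The second reciprocity law \cite[Theorem 3]{W2} asserts that under Assumption \ref{ass}, for $d$ clean and $p$ an $n$-admissible prime,
\begin{equation}\label{RL}\tag{RL}
\bigl(\loc_p^{(j)}\Theta_n(\tf,d),\ \phi_1\otimes\phi_2\otimes\phi_3\bigr)=\sum_{z\in Z_d}\phi_1(z)\otimes\phi_2(z)\otimes\phi_3(z)
\end{equation}
for all $j$ and all $\phi_i\in\Gamma(Z_d,E_i/\cO_i)[\fp_{i,n}^{[p]}]$. The pairing is summation over $Z_d^3$. Both sides lie in $\bigotimes_i\cO_i/\lambda_i^n$, once $\lambda_i^{-n}/\cO_i$ is identified with $\cO_i/\lambda_i^n$ by means of a uniformizer.

\begin{thm}\label{B}
Let $f$ be the newform of the elliptic curve $y^2+y=x^3+x^2-12x+2$, and take
\[
\tf=(f,f,f),\quad N=N^-=141,\quad \ell=5,\quad n=1,\quad p=2,\quad d=13 .
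\]
Then Assumption \ref{ass} holds, $p$ is $1$-admissible and $d$ is clean. The class $\Theta_1(\tf,d)$ is zero, but there is $\phi\in\Gamma(Z_d,\FF_5)[\fm^{[p]}]$ with $\sum_{z\in Z_d}\phi(z)^3\neq0$. Hence \eqref{RL} fails for every $j$ and every choice of the isomorphism \eqref{Phi}.
\end{thm}

Excluding repeated forms or small primes does not lead to a useful statement. For three forms with independent residual representations over $\FF_\ell$, Proposition \ref{generic} shows that \eqref{RL}, with the isomorphism used in \cite{W2}, fails at a positive density of primes whenever $\Theta_1(\tf,d)\neq0$.

\subsection{The symmetric cube motive}
Let $\tf=(f,f,f)$ and let $V$ be the $\lambda$-adic representation of $f$. Projecting the diagonal class to $V^{\otimes3}(-1)$ and then to the symmetric cube gives
\[
\Theta^\diamond(\tf,d)\in\rH^1(\QQ,\Sym^3V(-1)).
\]
The assertion of \cite[Theorem 4]{W2} is that, under Assumption \ref{ass}, the Bloch--Kato Selmer group of $\Sym^3V(-1)$ has dimension one if this class is non-zero.

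\begin{thm}\label{C}
For every $f$ and $d$ as above, $\Theta^\diamond(\tf,d)=0$. In particular \cite[Theorem 4]{W2} holds vacuously.
\end{thm}

\subsection{Notations and conventions}
The cohomology of a variety over $\QQ$ is the \'etale cohomology of its base change to $\overline\QQ$. When $N^-=1$ we compactify the curves. Frobenius elements are arithmetic, $I_p$ is an inertia group at $p$, and $t_\ell:I_p\to\ZZ_\ell(1)$ is the tame character. Tensor products over the index $i$ are taken over $\ZZ_\ell$, except in Lemma \ref{sign} and \S\ref{cube}. When only one form is in play we drop the index $i$.

\section{Review of Shimura curves and monodromy}

This section only recalls standard results. Fix one form $f$ satisfying Assumption \ref{ass}(3) and a prime $p\nmid Nd\ell$. Let $X_d(p)$ be the curve obtained from $X_d$ by adding Iwahori level at $p$.

\subsection{Hecke operators}\label{hecke}
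Let $Y$ be one of the geometrically connected curves $X$, $X_d$, $X_d(p)$. We identify $\rH^1(Y,\ZZ_\ell(1))$ with the Tate module of the Jacobian, and let correspondences act by push-forward. Using pull-back would replace $T_v,\langle v\rangle$ by $\langle v\rangle^{-1}T_v,\langle v\rangle^{-1}$, and would not change our ideals. The operator $\langle v\rangle$ depends only on $v$ modulo $d$. In particular $\langle p\rangle$ has finite order, and it acts trivially modulo $\fp_n^{[p]}$.

If $v$ is prime to $\ell$ and to the level of $Y$, then $\rH^1(Y,\ZZ_\ell(1))$ is unramified at $v$ and satisfies the Eichler--Shimura relation
\begin{equation}\label{ES}
\Frob_v^2-T_v\Frob_v+v\langle v\rangle=0 .
\end{equation}
On $\rH^0(Y)$ and $\rH^2(Y)$ the operator $T_v$ acts by $v+1$. Since $\bar\rho$ is irreducible, $T_v-v-1\notin\fm$ for infinitely many $v$.

\subsection{Reduction at $p$}
By \cite{DR} and \cite[Theorem 4.7]{Bu}, the curve $X_d$ has good reduction $\overline X_d$ at $p$, and $X_d(p)$ has a regular semistable model over $\ZZ_p$. Its special fiber consists of two copies of $\overline X_d$ crossing at the supersingular points, which are identified Hecke-equivariantly with $Z_d$. Write $F$ for the $p$-power Frobenius. The pair of degeneracy maps to $\overline X_d$ restricts to $(1,F)$ on one copy and to $(F,\langle p\rangle)$ on the other. On supersingular points $F^2=\langle p\rangle$.

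Let $H$, $H'$ and $S$ be the localizations at $\fm^{[p]}$ of
\[
\rH^1(X_d,\cO(1)),\qquad \rH^1(X_d(p),\cO(1)),\qquad \Gamma(Z_d,\cO),
\]
and let $\alpha:H'\to H^{\oplus2}$ be the push-forward along the degeneracy maps. The dual graph of the special fiber has two vertices and edge set $Z_d$. Its first homology is the degree zero part of $\Gamma(Z_d,\cO)$, and its first cohomology is the quotient by the constants. Both localize to $S$. Grothendieck's description of the Tate module of a semistable Jacobian \cite[Exp.~IX, \S12]{SGA7} therefore reads as follows.

\begin{proposition}\label{PL}
There is a filtration $H'_t\subset H'_f\subset H'$, stable under $\TT^{[p]}$ and $G_{\QQ_p}$, with
\[
H'_t=S(1),\qquad H'_f/H'_t=H^{\oplus2},\qquad H'/H'_f=S .
\]
It has the following properties.
\begin{enumerate}
\item The module $S$ is unramified, and $F^2$ acts on it as $\langle p\rangle$.
\item If $\tau\in I_p$ and $x\in H'$ has image $\bar x\in S$, then $(\tau-1)x=\pm\,\bar x\otimes t_\ell(\tau)\in S(1)$.
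\item The map $\alpha$ kills $H'_t$, and on $H'_f/H'_t$ it is the matrix $\nabla=\left(\begin{smallmatrix}1&F\\F&\langle p\rangle\end{smallmatrix}\right)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Ihara's lemma]\label{ihara}
The map $\alpha$ is surjective.
\end{proposition}

By Poincar\'e duality and Nakayama's lemma, this is equivalent to the injectivity of the pull-back on localized cohomology modulo $\lambda$. That is \cite[Theorem 4.1]{Ri1} when $N^-=1$. For $N^->1$ it is \cite[Theorem 2]{DT} when $\ell\nmid N$, and \cite[Theorem 1.1]{MS} for any odd $\ell$ when the image of $\bar\rho$ contains $\SL_2(\FF_\ell)$.

\section{Arithmetic level raising for Shimura curves}

Put $\cO_n=\cO/\lambda^n$ and $\fp=\fp_n^{[p]}$. Let $\rho_n:G_\QQ\to\GL_2(\cO_n)$ be the representation of $f$ modulo $\lambda^n$. The next lemma is that of \cite{BLR} with coefficients in $\cO_n$, and the proof follows theirs.

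\begin{lemma}\label{typic}
Let $W$ be a Hecke and Galois subquotient of $H$ or $H'$ that is killed by $\fp$. Then $W\cong\rho_n\otimes_{\cO_n}U$ for an $\cO_n$-module $U$ with trivial Galois action. In particular $W$ is unramified at $p$.
\end{lemma}

\begin{proof}
Give $R=\cO_n[G_\QQ]$ the anti-involution $g^*=\det\rho_n(g)\,g^{-1}$. By \eqref{ES} and Chebotarev's theorem, $x+x^*$ acts on $W$ as $\tr\rho_n(x)$ for $x\in G_\QQ$, and hence for $x\in R$. Also $xx^*$ acts as $\det\rho_n(x)$, because these two quadratic functions of $x$ agree on $G_\QQ$ and have the same polar form $\tr\rho_n(xy^*)$.

Let $x\in R$ satisfy $\rho_n(x)=0$. As operators on $W$, we have $xy=-(xy)^*=y^*x$ for every $y\in R$. It follows that $xyz=z^*y^*x=xzy$ for all $y,z\in R$. Since $\bar\rho$ is absolutely irreducible, $\rho_n:R\to\mathrm M_2(\cO_n)$ is surjective. So we can choose $c=yz-zy$ with $\rho_n(c)$ invertible. Then $xc$ acts as zero and $cc^*$ acts as a unit, so $x$ acts as zero. Thus $W$ is an $\mathrm M_2(\cO_n)$-module, and every such module has the stated form.
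\end{proof}

\begin{proposition}\label{curve}
Suppose that $\ell\nmid p^2-1$ and $a_p(f)\equiv\epsilon(p+1)\pmod{\lambda^n}$ with $\epsilon=\pm1$. Then, as $\cO_n[G_\QQ]$-modules,
\[
\rH^1(X_d,\cO(1))/\fp_n\ \cong\ \rho_n\otimes_{\cO_n}\bigl(\Gamma(Z_d,\cO)/\fp_n^{[p]}\bigr),
\]
where $G_\QQ$ acts on the first factor only.
\end{proposition}

\begin{proof}
By Lemma \ref{typic}, $H/\fp\cong\rho_n\otimes U$ for some $U$. By \eqref{ES}, the operator $T_p$ acts on this module as $F+pF^{-1}=a_p(f)$. So $H/\fp$ is the left-hand side. The representation $\rho_n$ is the sum of two free lines on which $F$ acts by $\epsilon p$ and $\epsilon$. As $p^2-1$ is a unit, $U\cong H/(\fp,F^2-1)$. We have to identify this with $S/\fp$.

Let $K=\ker\alpha$. The matrix $\nabla$ has the same kernel and cokernel as the endomorphism $F^2-\langle p\rangle$ of $H$. This endomorphism is injective, since $H$ is torsion-free, $\langle p\rangle$ has finite order, and the eigenvalues of $F$ have absolute value $\sqrt p$. Propositions \ref{PL}(3) and \ref{ihara} and the snake lemma give an exact sequence
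\[
0\longrightarrow K/H'_t\longrightarrow S\longrightarrow H/(F^2-\langle p\rangle)\longrightarrow0 .
\]
It therefore suffices to prove that
\begin{equation}\label{zero}
\text{the map } K\longrightarrow S/\fp \text{ is zero.}
\end{equation}

Let $\sigma\in G_{\QQ_p}$ lift $F^2$. By Proposition \ref{PL}(1), the operator $\langle p\rangle^{-1}\sigma$ acts as $1$ on $K/H'_t\subset S$ and as $p^2$ on $H'_t$. Hence $(\langle p\rangle^{-1}\sigma-1)/(p^2-1)$ is a Hecke-linear projector from $K$ onto $H'_t$, and so $\fp K\cap H'_t=\fp H'_t$.

Choose $\tau\in I_p$ such that $t_\ell(\tau)$ generates $\ZZ_\ell(1)$, and let $x\in K$. By Lemma \ref{typic} the module $K/\fp K$ is unramified at $p$. Proposition \ref{PL}(2) then gives
\[
\pm\,\bar x\otimes t_\ell(\tau)=(\tau-1)x\in\fp K\cap H'_t=\fp S(1).
\]
Thus $\bar x\in\fp S$, which is \eqref{zero}.
\end{proof}

\section{Level raising on the triple product of Shimura curves}

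\subsection{Proof of Theorem \ref{A}}\label{proofA}
The cohomology of a curve is torsion-free, and $\rH^0(X_d)$ and $\rH^2(X_d)$ vanish after localization at $\fm_i$. The K\"unneth formula and Proposition \ref{curve} give
\begin{equation}\label{kunneth}
M_n(\tf,d)(-1)\cong(\rho_{1,n}\otimes\Gamma_{1,n})\otimes(\rho_{2,n}\otimes\Gamma_{2,n})\otimes(\rho_{3,n}\otimes\Gamma_{3,n})(-1).
\end{equation}
The $i$-th factor is the sum of two copies of $\Gamma_{i,n}$, labelled $+$ and $-$, on which $F$ acts by $\epsilon_ip$ and $\epsilon_i$. So \eqref{kunneth} is a sum of eight copies of $\Gamma_{1,n}\otimes\Gamma_{2,n}\otimes\Gamma_{3,n}$. Since $\epsilon_1\epsilon_2\epsilon_3=1$, Frobenius acts by $p^{k-1}$ on a copy with $k$ plus signs.

The group $\rH^1(\FF_p,-)$ is the cokernel of $F-1$, and $p^{k-1}-1$ is a unit for $k=0,2,3$. What remains is the sum of the three copies
\begin{equation}\label{three}
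(+,-,-),\qquad(-,+,-),\qquad(-,-,+).
\end{equation}
This proves the theorem. \qed

\subsection{The diagonal classes}\label{classes}
For each $i$ choose a prime $v\nmid Nd\ell$ with $a_v(f_i)\not\equiv v+1\pmod{\lambda_i}$, and put
\[
t_i=\frac{T_v-v-1}{a_v(f_i)-v-1}.
\]
Let $Y$ be $X$ or $X_d$, with diagonal $\Delta_Y\subset Y^3$. The operator $t=t_1\otimes t_2\otimes t_3$ kills every K\"unneth component of $\rH^*(Y^3)$ other than $\rH^1(Y)^{\otimes3}$. So $t\Delta_Y$ is homologically trivial, and it has an Abel--Jacobi class with coefficients in $\rH^3(Y^3)(2)$. For $Y=X_d$, the image of this class in $\rH^1(\QQ,M_n(\tf,d)(-1))$ is $\Theta_n(\tf,d)$. This agrees with the definition by localization in \cite[\S4.3]{W2}, because $t$ acts as the identity on $M_n(\tf,d)$.

Now let $\tf=(f,f,f)$, with a single place $\lambda$, and take $t_1=t_2=t_3$. Let $W$ be either $\rH^1(Y,\cO(1))/\fp_n$ or the $f$-isotypic quotient of $\rH^1(Y,E(1))$. The same construction gives a class
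\[
\Theta_W\in\rH^1(\QQ,W^{\otimes3}(-1)),
\]
where the tensor power is taken over $\cO$.

\begin{lemma}\label{sign}
Let $\sigma\in\mathfrak S_3$ act on $W^{\otimes3}$ by permuting the factors. Then $\sigma\Theta_W=\sgn(\sigma)\Theta_W$.
\end{lemma}

\begin{proof}
Permuting the coordinates of $Y^3$ fixes the cycle $t\Delta_Y$, and hence fixes its Abel--Jacobi class. Classes of degree one anticommute. So a permutation $\sigma$ of the coordinates acts on $\rH^1(Y)^{\otimes3}$ as $\sgn(\sigma)$ times the permutation of the factors.
\end{proof}

\section{Failure of the second reciprocity law}

\subsection{Vanishing of the diagonal class}

\begin{proposition}\label{vanish}
Let $\tf=(f,f,f)$ with $\cO=\ZZ_\ell$. Suppose that $d$ is clean and that $W=\rH^1(X,\ZZ_\ell(1))/\fm$ has dimension two. Then $\Theta_1(\tf,d)=0$.
\end{proposition}

\begin{proof}
The operator $\sum_\sigma\sgn(\sigma)\sigma$ is zero on $W^{\otimes3}$, since $\dim W=2$. By Lemma \ref{sign} it multiplies $\Theta_W$ by $6$. As $\ell\geq5$, we get $\Theta_W=0$.

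Let $\pi_1,\pi_2:X_d\to X$ be the degeneracy maps. Since $d$ is clean, the eight maps $(\pi_a\times\pi_b\times\pi_c)_*$ identify $M_1(\tf,d)$ with a sum of eight copies of $W^{\otimes3}$. Two of the indices $a,b,c$ must agree, say $a=b$. We have the equality of cycles
\[
(\pi_a\times\pi_a\times\pi_c)_*\Delta_d=(1\times1\times\pi_{c*}\pi_a^*)\,\Delta_X ,
\]
because the pull-back of $\Delta_X$ to $X\times X\times X_d$ is the image of the closed immersion $y\mapsto(\pi_ay,\pi_ay,y)$. All these correspondences commute with $\TT$. So the $(a,a,c)$-component of $\Theta_1(\tf,d)$ is $(1\otimes1\otimes\pi_{c*}\pi_a^*)\Theta_W=0$.
\end{proof}

\subsection{The elliptic curve of conductor $141$}
Until the end of \S\ref{proofB} we use the data of Theorem \ref{B}. The curve is 141a1 in Cremona's tables. It has discriminant $3^7\cdot47$ and split multiplicative reduction at $3$ and $47$. Counting points gives
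\[
a_2=-2,\qquad a_5=-3,\qquad a_{13}=2 .
\]
The set $Z$ is the set of ideal classes of a maximal order in the algebra $\overline B$ of discriminant $282$. For $z\in Z$, let $R_z$ be the corresponding left order and put $w_z=\#R_z^\times/2$. This number divides $12$, so it is a unit in $\ZZ_5$.

\begin{lemma}\label{hyp}
Assumption \ref{ass} holds, the prime $2$ is $1$-admissible, and the prime $13$ is clean.
\end{lemma}

\begin{proof}
The characteristic polynomial $x^2-2x+13$ of $\Frob_{13}$ is irreducible modulo $5$, so $\bar\rho$ is irreducible. The discriminant has valuation one at $47$, so the image of $\bar\rho$ contains an element of order $5$. By \cite[Proposition 15]{Se} the image contains $\SL_2(\FF_5)$. The determinant is cyclotomic, so the image is $\GL_2(\FF_5)$. This gives parts (1) and (3) of the assumption. Part (2) is empty, since $N^+=1$ and $5$ divides neither $3^2-1$ nor $47^2-1$. The prime $2$ is admissible with all signs $+1$, since $5\nmid2^2-1$ and $a_2\equiv2+1\pmod5$.

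Let $M$ be the localization at $\fm^{[2]}$ of $\rH^1(X,\ZZ_5)$ or of $\Gamma(Z,\ZZ_5)$, and let $M_d$ be the corresponding module for $X_d$ or $Z_d$. These are free $\ZZ_5$-modules. We show that the trace map $M_d\to M^{\oplus2}$ is bijective. (On functions, the trace differs from the plain sum over a fiber by the unit $w_z$.)

By the Jacquet--Langlands correspondence, each system of eigenvalues in $M_d$ comes from a newform $g$ with $\bar\rho_g\cong\bar\rho$. As $\bar\rho$ is unramified at $13$, the group $\rho_g(I_{13})$ is pro-$5$, hence tame and procyclic. The eigenvalues of a generator reduce to $1$ and are permuted by $x\mapsto x^{13}$. They satisfy $x^{168}=1$, so they equal $1$. If the generator were non-trivial, the eigenvalues of $\Frob_{13}$ would have ratio $13$. This would give $a_{13}^2\equiv14^2\pmod5$, which is false. So $\rho_g$ is unramified at $13$, and the level of $g$ is prime to $13$ by \cite{Car}. The theory of newvectors \cite{Cas} now shows that $M_d$ has twice the rank of $M$.

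Pull-back followed by trace is the endomorphism
\[
6\begin{pmatrix}14&T_{13}\\T_{13}&14\end{pmatrix}
\]
of $M^{\oplus2}$. It is invertible, because every eigenvalue of $T_{13}$ on $M$ reduces to $2$. So the trace map is surjective, and it is bijective by the comparison of ranks.
\end{proof}

Let $\cW\cong(\ZZ/2)^3$ be the group that acts on $Z$ through translation by uniformizers of $\overline B$ at $2$, $3$ and $47$.

\begin{lemma}\label{AL}
Every $\phi\in\Gamma(Z,\FF_5)[\fm^{[2]}]$ is invariant under $\cW$.
\end{lemma}

\begin{proof}
It suffices to show that $\cW$ acts trivially on the torsion-free module $\Gamma(Z,\ZZ_5)_{\fm^{[2]}}$. Over $\overline\QQ_5$, this module is spanned by the transfers of newforms $g$ of level $282$ with $\bar\rho_g\cong\bar\rho$. The uniformizer at $r\in\{2,3,47\}$ acts on the transfer of $g$ by $a_r(g)=\pm1$. A Frobenius element at $r$ has trace $(r+1)a_r(g)$ on $\rho_g$. Its trace on $\bar\rho$ is $r+1$, by split multiplicative reduction if $r=3,47$, and because $a_2\equiv3$ if $r=2$. Since $5\nmid r+1$, we get $a_r(g)=1$.
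\end{proof}

\subsection{The Shimura set of discriminant $282$}
We compute on $Z/\cW$ by Birch's method \cite{Bi}. It relies on the following classical facts; see \cite[Chapters 22 and 25]{Vo}, \cite{SP}, and the summary in \cite[\S2]{HTV}.

An integral form $Q=ax^2+by^2+cz^2+ryz+sxz+txy$ has discriminant $D=4abc+rst-ar^2-bs^2-ct^2$. Its even Clifford algebra is an order of reduced discriminant $D$ in the quaternion algebra $(t^2-4ab,-aD)_\QQ$. The set $Z/\cW$ is the set of conjugacy classes of maximal orders of $\overline B$. The even Clifford algebra identifies it with the set of classes of positive definite forms with $D=282$ and algebra $\overline B$.

The group $\SO(Q)$ is the normalizer of the order modulo $\QQ^\times$. So the sum $\mu(Q)$ of $1/w_z$ over the $\cW$-orbit attached to $Q$ equals $8/\#\SO(Q)$. Eichler's mass formula gives
\begin{equation}\label{mass}
\sum_Q\mu(Q)=\frac{(2-1)(3-1)(47-1)}{12}=\frac{23}{3}.
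\end{equation}
Finally, $(T_5\phi)(Q)$ is the sum of $\phi$ over the six $5$-neighbors of $Q$. These are indexed by the isotropic lines modulo $5$. If $v\in\ZZ^3$ spans such a line and $25\mid Q(v)$, the neighbor along $v$ is the lattice
\[
\ZZ\,\tfrac15v+\{u\in\ZZ^3:\ Q(u+v)-Q(u)-Q(v)\equiv0\bmod5\}.
\]
Being neighbors is a symmetric relation, and it preserves the discriminant and the algebra.

\begin{lemma}\label{forms}
The set $Z/\cW$ consists of the following four classes.
\[
\begin{array}{l|c}
\qquad Q&\mu(Q)\\ \hline
Q_1=x^2+y^2+71z^2+xz+yz&1\\
Q_2=x^2+xy+y^2+94z^2&2/3\\
Q_3=2x^2+3y^2+13z^2+2xz+3yz&2\\
Q_4=3x^2+3xy+5y^2+7z^2+3xz+5yz&4
\end{array}
\]
For every function $\phi$ on this set,
\begin{equation}\label{T5}
(T_5\phi)(Q_1)=2\phi(Q_1)+4\phi(Q_3),\qquad (T_5\phi)(Q_2)=6\phi(Q_4).
\end{equation}
\end{lemma}

\begin{proof}
All four forms have discriminant $282$. The algebra $(-4,-282)$ of $Q_1$ is ramified at $3,47,\infty$, and the algebra $(-3,-282)$ of $Q_2$ is ramified at $2,47,\infty$. By parity both are $\overline B$.

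The neighbor of $Q_1$ along $(1,1,1)$ has basis $(1,-1,0)$, $\frac15(1,1,1)$, $(3,2,0)$, and in this basis the form is $Q_3$. The neighbor of $Q_2$ along $(5,1,1)$ has basis $(2,-1,0)$, $\frac15(5,1,1)$, $(1,2,0)$, and in this basis the form is $Q_4$. So all four forms belong to $Z/\cW$.

The restrictions of the four forms to the plane $z=0$ have discriminants $-\delta$ with $\delta=4,3,24,51$. Completing the square gives $Q_i\geq282z^2/\delta$, which exceeds $5$ when $z\neq0$. So in each case this plane is the span of the integral vectors with $Q_i\leq5$. It follows that the four forms are pairwise inequivalent, and that $\SO(Q_i)$ embeds in the orthogonal group of the binary form. These groups have orders $8,12,4,4$.

For $Q_4$ the image does not contain $-1$. Indeed, an element restricting to $-1$ would move $(0,0,1)$ by twice its orthogonal projection $(\frac5{17},\frac7{17},0)$ on the plane, and that is not an integral vector. Thus the four masses are at least $1,\frac23,2,4$. These numbers add up to $\frac{23}3$. By \eqref{mass}, they are the exact masses and the list is complete.

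The automorphism $(x,y,z)\mapsto(-y,x+y,z)$ of $Q_2$ carries $(5,1,1)$ through six distinct lines modulo $5$. So every neighbor of $Q_2$ is equivalent to $Q_4$. The automorphism $(x,y,z)\mapsto(-y-z,x,z)$ of $Q_1$ carries $(1,1,1)$ through four distinct lines, which gives four neighbors equivalent to $Q_3$. The other two neighbors of $Q_1$ are along $(3,\pm4,0)$. They represent $1$, so each is equivalent to $Q_1$ or $Q_2$. The form $Q_2$ is excluded, because $Q_1$ is not among its neighbors.
\end{proof}

\begin{lemma}\label{eigen}
Every element of $\Gamma(Z,\FF_5)[\fm^{[2]}]$ is a multiple of the $\cW$-invariant function $\phi_0$ that takes the values $-2,1,0,2$ at $Q_1,Q_2,Q_3,Q_4$.
\end{lemma}

\begin{proof}
Such an element $\phi$ is $\cW$-invariant by Lemma \ref{AL}, and $T_5\phi=a_5\phi=2\phi$. By \eqref{T5}, $\phi(Q_3)=0$ and $\phi(Q_4)=2\phi(Q_2)$. The operator $T_5$ multiplies the linear form $\sum_z\phi(z)/w_z$ by $6$, which is not $2$ in $\FF_5$. Hence $\sum_i\mu(Q_i)\phi(Q_i)=0$, and this gives $\phi(Q_1)=-2\phi(Q_2)$.
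\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{proofB}
The hypotheses were checked in Lemma \ref{hyp}. Put
\[
h=\dim\rH^1(X,\ZZ_5(1))/\fm,\qquad e=\dim\Gamma(Z,\ZZ_5)/\fm^{[2]} .
\]
Proposition \ref{curve} and the cleanness of $d$ give $h=2e$. We have $h>0$, since $f$ occurs in $\rH^1(X)$ by the Jacquet--Langlands correspondence. The Hecke operators on $\Gamma(Z,\FF_5)$ are self-adjoint for the perfect pairing $\sum_z\phi(z)\psi(z)/w_z$. So $e$ is also the dimension of $\Gamma(Z,\FF_5)[\fm^{[2]}]$, which is at most one by Lemma \ref{eigen}. Therefore $e=1$ and $h=2$, and $\phi_0$ is killed by $\fm^{[2]}$. Proposition \ref{vanish} now gives $\Theta_1(\tf,d)=0$.

Let $\phi$ be the pull-back of $\phi_0$ along the natural map $Z_d\to Z$. It is also killed by $\fm^{[2]}$. The fiber over $z$ is the set of orbits of $R_z^\times$ on the $168$ non-zero vectors of $\FF_{13}^2$. This action is free, because for a unit $u\neq1$ the reduced norm of $u-1$ lies in $\{1,2,3,4\}$. The fiber therefore has $84/w_z$ elements, and
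\[
\sum_{z\in Z_d}\phi(z)^3=84\sum_{i=1}^4\mu(Q_i)\phi_0(Q_i)^3=84\Bigl(-8+\frac23+0+32\Bigr)=2072\equiv2\pmod 5 .
\]
For $\phi_1=\phi_2=\phi_3=\phi$, the left-hand side of \eqref{RL} is $0$ and the right-hand side is $2$. \qed

\begin{remark}
The computation has an independent check. The other two rows of the neighbor matrix are
\[
(T_5\phi)(Q_3)=2\phi(Q_1)+2\phi(Q_3)+2\phi(Q_4),\qquad (T_5\phi)(Q_4)=\phi(Q_2)+\phi(Q_3)+4\phi(Q_4).
\]
They were not used above, and the equation $T_5\phi_0=2\phi_0$ holds modulo $5$ in both.
\end{remark}

\begin{remark}
As far as we can see, the argument of \cite{W2} breaks down in the diagram that concludes its \S5.3. One route through the second square sends a tensor factor of the $p$-new part to the space of vanishing cycles. In our notation this is the map $K\to S/\fp$, which is zero by \eqref{zero}. The other route applies an isomorphism to a non-zero summand of that factor. So the square does not commute.

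Proposition \ref{vanish} does not depend on the discriminant of the curve, so the first reciprocity law of \cite{W1} deserves to be re-examined as well. We do not do this here. A general formula for the ramification of the diagonal class at a semistable place is given by Shnidman--Sweeting \cite{SS}.
\end{remark}

\subsection{Three independent forms}
The isomorphism $\Phi$ of \cite[\S4.2]{W2}, like ours, carries the three summands \eqref{three} to the three copies in \eqref{Phi}. The pairing in \eqref{RL} is perfect, and the right-hand side does not depend on $j$. So \eqref{RL} implies that the three components of $\loc_p\Theta_1(\tf,d)$ in \eqref{three} are either all zero or all non-zero.

\begin{proposition}\label{generic}
Suppose that each $\lambda_i$ has residue field $\FF_\ell$, that the image of $\bar\rho_1\times\bar\rho_2\times\bar\rho_3$ contains $\SL_2(\FF_\ell)^3$, and that $\Theta_1(\tf,d)\neq0$. Then there is a set of $1$-admissible primes $p$, of positive density, for which exactly one of the three components of $\loc_p\Theta_1(\tf,d)$ is non-zero.
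\end{proposition}

\begin{proof}
The representation $\overline V=(\bar\rho_1\otimes\bar\rho_2\otimes\bar\rho_3)(-1)$ is absolutely irreducible. By Lemma \ref{typic} and the K\"unneth formula, $M=M_1(\tf,d)(-1)$ has the form $\overline V\otimes U$. Let $L$ be the field cut out by the three $\bar\rho_i$. The restriction of $\Theta_1(\tf,d)$ to $G_L$ is a homomorphism, and its image is a submodule $M'=\overline V\otimes U'$.

The central element $(-1,-1,-1)$ of $\Gal(L/\QQ)$ acts on $M$ as $-1$, so $\rH^1(L/\QQ,M/M')=0$. By inflation and restriction, $\Theta_1(\tf,d)$ maps to zero in $\rH^1(\QQ,M/M')$. It is therefore represented by a cocycle $c$ with values in $M'$. In particular $U'\neq0$.

Choose $a\in\FF_\ell^\times$ with $a^2\neq1$, and $\sigma\in G_\QQ$ with $\bar\rho_i(\sigma)=\mathrm{diag}(a,1)$ for all $i$. The eigenlines of $\sigma$ divide $M$ into eight summands as in \S\ref{proofA}. As $g$ runs over $G_L$, the value $c(g\sigma)=c(g)+c(\sigma)$ runs over all of $M'$. Choose $g$ so that this value is a non-zero element of the summand $(+,-,-)$.

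By Chebotarev's theorem, a positive density of primes $p$ have Frobenius $g\sigma$ in the finite extension of $L$ cut out by $c$. These primes are $1$-admissible, and $\loc_p\Theta_1(\tf,d)$ is the class of $c(g\sigma)$.
\end{proof}

\section{The application to the Bloch--Kato conjecture}\label{cube}

\begin{proof}[Proof of Theorem \ref{C}]
The $f$-isotypic quotient of $\rH^1(X_d,E(1))$ is $W=V\otimes_EU$. Here $\dim U$ is the dimension of the space of vectors fixed by the level subgroup in the Jacquet--Langlands transfer of $f$. This is a product of local dimensions. At a prime dividing $N^-$ the local representation is an unramified character, so the local dimension is one. By \cite{Cas} it is also one at every other prime except $d$, where it is two. So $\dim U=2$.

Consider the image of $\Theta_W$ in
\[
\rH^1(\QQ,\Sym^3V(-1))\otimes_EU^{\otimes3}.
\]
On this space $\mathfrak S_3$ acts only through $U^{\otimes3}$. By Lemma \ref{sign}, the image lies in $\rH^1(\QQ,\Sym^3V(-1))\otimes\bigwedge^3U$, which is zero. The class $\Theta^\diamond(\tf,d)$ is obtained from this image by applying a linear form on $U^{\otimes3}$, namely the one that defines the projection $W^{\otimes3}\to V^{\otimes3}$. It is therefore zero, whichever form is chosen.
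\end{proof}

This proof says nothing about the Selmer group. It shows that a diagonal cycle can contribute to the symmetric cube only at a level where $f$ occurs with multiplicity at least three.

\end{document}
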